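# Randomized Mutual Search for Any Number of Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** In mutual search, $k$ agents placed on $n$ sites must find one another by querying sites. We determine the order of the optimal number of unsuccessful queries for all $n$ and $k$: with shared coins, the optimal worst-case expected cost is $k-1+\Theta((n-k)^2/n)$. For $k\ge 0.71n$ it is $k+(n-k)^2/n+O(1)$. For $k\to\infty$ and $k=o(n)$, where the known bounds were $o(n)$ and $(1-o(1))n$, we show that $0.316n$ queries are necessary and $0.615n$ suffice. With private coins, $(0.9+o(1))n$ queries suffice in this range. The optimal number of unsuccessful queries with private coins is $\Theta(n-k)$ once $n-k$ exceeds a constant, so shared coins can reduce it by an unbounded factor. Finally, we prove that $3n/4$ is the optimal randomized cost for two asynchronous agents in the unidirectional model, as Buhrman et al. suggested.

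## 1 Introduction

A hundred members of a secret society have moved to a town with 100,000 telephones. They have synchronized watches and a common table of random numbers, but nobody knows anybody else's number. One of them could dial until all the others have answered. That takes about 98,000 calls, because the last member turns up only near the end. Sharing the work seems pointless: 99 calls must succeed, and a blind call succeeds about once in a thousand tries. Yet fewer than 63,000 calls suffice on average. A member whose telephone has stayed silent can conclude that a certain short list of numbers is worth trying.

This is the *mutual search* problem of Buhrman, Franklin, Garay, Hoepman, Tromp and Vitányi [1]. There are $k$ agents at distinct sites among $n$. When one queries the site of another, they merge and pool their knowledge. The aim is to merge all agents with as few queries as possible.

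The basic question is how much the information in silence can save over the trivial $n-1$ queries. For two agents, [1] showed that it saves a constant fraction and that a constant fraction remains. The case of many agents was left largely open, and to our knowledge neither statement was known for $k\to\infty$, $k=o(n)$. We prove both for randomized protocols.

**Our Results:** Write $m=n-k$ for the number of empty sites. Exactly $k-1$ queries must succeed, so the quantity to minimize is the number of *misses*.

**Shared coins, all $k$:** The optimal expected number of misses lies between $m^2/(40n)$ and $m^2/n$. It never exceeds $(1-1/e)m$ (Theorems 1 and 2). One simple algorithm attains both upper bounds, and its expected number of misses is within a factor $2+o(1)$ of optimal whenever $k,m\to\infty$.

**Dense case ($k\ge0.71n$):** The optimal cost is $k+m^2/n+O(1)$ (Theorem 4).

**Sparse case ($k\to\infty$, $k=o(n)$):** The optimal cost is between $0.316n$ and $0.615n$ (Theorems 3 and 5).

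**Private coins:** As $k\to\infty$, $k+0.9m+o(n)$ queries suffice on every placement (Theorem 6). For large $m$, $\Omega(m)$ misses are necessary (Theorem 7).

**Asynchronous case ($k=2$):** The private-coin cost in the unidirectional model of [1] is $3n/4+O(1)$ (Theorem 8).

**Related Work:** The closest work is by Hoepman [3], who bounded the optimal expected number of misses with shared coins between
$$\frac{m}{k+1}\qquad\text{and}\qquad\Big(\frac{k-1}{k+1}-\frac{k-2}{n}\Big)m .$$
His upper bound already gives $m^2/n$, and Theorem 4 shows that it is optimal up to an additive constant in the dense case. In the sparse case his two bounds are $o(n)$ and $(1-o(1))n$. Appendix A gives further background.

## 2 Synchronous Case with Shared Coins

### 2.1 Model and Definitions

We use the many-agent model of [1]. A *placement* is a set $X\subseteq\{1,\dots,n\}$ of $k\ge2$ occupied sites. The other sites are *holes*. Each agent knows $n$, $k$, its own site and the time.

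The agents are partitioned into *classes*, initially singletons. An agent in a singleton class is *lone*. A query to a hole is a *miss*. A query to a member of another class is a *hit*, and it merges the two classes. The behavior of a class is determined by the complete timed histories of its members and their coins. A class with $k$ members stops. On every placement, such a class must form with probability one.

At most one query is made per time slot. We assign the slots cyclically to the sites and let a class use only the slots of its members. This loses no generality, since any slot can be split into $n$ slots. When sites *take turns*, each turn is long enough for $n$ queries.

A class never queries its own members or a site that one of them has missed. If an algorithm calls for such a query, the known answer is used instead. Hence the cost of a run is $k-1+F$, where $F$ is the number of misses. Also $F\le km$, since every miss reveals a hole to at least one more agent.

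**Definition 1.** $M(n,k)$ is the infimum, over protocols with shared coins, of $\max_X \mathbb E F$. The same quantity for protocols in which the agents have independent coins is $M_{\rm priv}(n,k)$.

With shared coins the agents can rename the sites by a uniformly random permutation, which makes $X$ uniform. Conversely, by fixing the coins [6], it suffices to prove lower bounds on $M$ for deterministic protocols and uniform $X$.

Consider a deterministic protocol. The *row* of a site $x$ is the timed sequence of queries that an agent at $x$ makes as long as it is lone. We complete each row to a list of all $n-1$ other sites, scheduling the added queries after the runs on all placements have ended. This changes none of those runs. On any other impossible history we let a class stay idle. The *run on $Y$* is then defined for a set $Y$ of any size. We write $Y+x$ for $Y\cup\{x\}$.

**Lemma 1.** *Let $x\notin Y$. In the run on $Y+x$, agent $x$ is lone at the start of slot $t$ if and only if, before $t$, the run on $Y$ does not query $x$ and row $x$ does not query $Y$. In that case the agents of $Y$ have the same histories in both runs before $t$, and they make the same choice in slot $t$.*

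*Proof.* By induction on time, the two runs differ only in the misses of $x$ until one of the two stated events occurs. The first such event is a hit involving $x$. ∎

### 2.2 Algorithm "Hub"

Rename the sites at random, and let them take turns in the order $n,n-1,\dots,1$.

1. An agent that is lone in its turn queries $1,2,3,\dots$ until it scores a hit. Let $G$ be its number of misses.
2. If the agent it hit was also lone, and $(k-1)G>m$, it goes on to query all remaining sites.

Here $G$ is the number of holes before the first occupied site, the *hub*. The first agent to move learns what it would cost for everybody to find the hub. If that is too expensive, it collects the others before their turns come. Otherwise it stays silent. Put
$$H(n,k)=\mathbb E\min\{(k-1)G,\ m\}.$$

**Theorem 1.** *For all $2\le k\le n$,*
$$M(n,k)\le H(n,k)\le\min\Big\{\frac{m^2}{n},\ m\int_0^1\Big(1-\frac{u}{k-1}\Big)^k du\Big\}\le\Big(1-\frac1e\Big)m .$$

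*Proof.* The first mover hits the hub before the hub's own turn. If it continues with step 2, it finds everybody with at most $m$ misses in all. Otherwise each of the $k-1$ agents other than the hub makes $G$ misses. This proves the first inequality. Moreover $H\le m\Pr[G\ge1]=m^2/n$.

Now generate the random order by giving the sites independent uniform labels in $[0,1]$. Let $U$ be the least label of an agent. Then $\Pr[U>u]=(1-u)^k$ and $\mathbb E[G\mid U]=mU$. By concavity, $H\le m\,\mathbb E\min\{(k-1)U,1\}$, and this expectation is the stated integral. Its integrand is at most $e^{-u}$. ∎

For $k=2$ this gives cost $(n+1)/3$, which is optimal [2]. In the sparse case $kG/n$ converges to an exponential variable of mean 1, so $H=(1-1/e+o(1))n$.

### 2.3 Lower Bounds

In this subsection and the next, the protocol is deterministic and $X$ is uniform. An agent whose row begins with many holes will miss them all unless somebody interrupts it. But the interrupter cannot know that the agent exists, so it risks a miss of its own.

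**Theorem 2.** *For all $2\le k\le n$, $M(n,k)\ge m^2/(40n)$.*

*Proof.* The case $m=0$ is trivial. If $m=1$, the earliest query in any row is made and misses whenever its target is the hole, which has probability $1/n$.

Let $m\ge2$. Put $\ell=\lceil m/(4k)\rceil$, and let $t_x$ be the time of the $\ell$th entry of row $x$. Consider configurations $(Y,\{x,y\})$ with $|Y|=k-1$ and distinct $x,y\notin Y$, named so that $t_x<t_y$. Their number is
$$\binom n{k-1}\binom{m+1}2=\binom nk\frac{km}2 .$$
Call a configuration *good* if the first $\ell$ entries of row $x$ and the first $\ell-1$ entries of row $y$ avoid $Y$. Let $\pi$ be the fraction of good configurations. We charge each good one to a placement, using Lemma 1.

- Suppose the run on $Y$ queries $x$ or $y$ before $t_x$. Let $v$ be the one queried first and $w$ the other. Then the run on $Y+w$ misses $v$. Charge $Y+w$.
- Otherwise $x$ makes $\ell$ misses as a lone agent in the run on $Y+x$. Charge $Y+x$.

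A placement with $F$ misses receives at most $kF$ charges of the first kind, one for each choice of $w$ and $v$. It receives at most $(F/\ell)m\le4kF$ of the second kind, one for each choice of $x$ and $y$. Therefore $\mathbb EF\ge\pi m/10$.

Given $x$ and $y$, the set $Y$ is uniform among the other $n-2$ sites. If $\ell=1$, then $\pi\ge(m-1)/(n-2)\ge m/(2n)$. If $\ell\ge2$, then $m>4k$ and $2\ell-1\le 3m/(4k)$, so
$$\pi\ge1-(2\ell-1)\frac{k-1}{n-2}\ge\frac14 .$$
Both cases give the theorem. ∎

For a sharper bound we need the price of an interruption. Consider the run on a set $Y$ just after its $i$th hit. Let $u_i(Y)$ be the number of lone agents. Call $y\notin Y$ *fresh* if an extra agent at $y$ would still be lone at that time, and let $\varphi_i(Y)$ be the number of fresh sites. By Lemma 1, deleting a lone agent or adding one at a fresh site leaves the first $i$ hits unchanged.

The next lemma says that the fraction of holes that are fresh keeps up with the fraction of agents that are lone.

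**Lemma 2.** *Fix $0<\varepsilon<1/2$. If $k$ and $m$ are large enough in terms of $\varepsilon$, then for every $1\le i<k$,*
$$\Pr\Big[u_i\ge\varepsilon k\ \text{ and }\ \frac{\varphi_i}{m}<(1-\varepsilon)\frac{u_i}{k}\Big]\le\varepsilon .$$

*Proof.* Let $j=\lfloor\sqrt{\min(k,m)}\rfloor$, and consider the following experiment. Choose a uniform set of $k-j$ sites. Add $j$ agents one at a time, each at a site chosen uniformly among those that are fresh after the $i$th hit for the current set. Abort if there is no $i$th hit or no fresh site. Let $Q(X)$ be the probability of obtaining $X$.

Fix $X$ in the event of the lemma, and write $u=u_i(X)$ and $\varphi=\varphi_i(X)$. Choose a uniform sequence $x_1,\dots,x_j$ of distinct lone agents, and put $X_l=X\setminus\{x_1,\dots,x_l\}$. Every such sequence, read backwards, is a way for the experiment to produce $X$. Hence
$$Q(X)\ge\binom n{k-j}^{-1}(u-j)^j\ \mathbb E\prod_{l=1}^j\frac1{\varphi_i(X_l)} .$$

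A hole of $X$ that is not fresh has been queried, or its row has reached an agent. Fix one such reason for each of these holes. The reason persists in $X_l$ unless it depends on one particular lone agent and that agent is deleted, which has probability at most $j/u$. Thus
$$\mathbb E\varphi_i(X_l)\le\varphi^*:=\varphi+j+jm/u .$$
Jensen's inequality, for the exponential and then for the logarithm, shows that the expected product is at least $(\varphi^*)^{-j}$. Since $\binom nk/\binom n{k-j}\ge(m/k)^j$, we obtain
$$\binom nk Q(X)\ge\Big(\frac{(u-j)m}{k\varphi^*}\Big)^j\ge(1+\varepsilon)^j .$$
The last step holds for large $k$ and $m$ because $j=o(u)$ and $\varphi^*\le(1-\varepsilon+o(1))um/k$. As $\sum_XQ(X)\le1$, the event has probability at most $(1+\varepsilon)^{-j}$. ∎

Call a hit a *capture* if the queried agent was lone. Let $C$ be the number of captures in a run.

**Lemma 3.** *As $k,m\to\infty$, $\ \frac mk\,\mathbb EC\le\mathbb EF+o(m)$, uniformly over protocols.*

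*Proof.* In the run on each placement, divide every miss equally among the agents, if any, that are lone just after it.

Suppose the $i$th hit on $X$ captures $x$ in slot $t$, and let $y$ be fresh after that hit. Apply Lemma 1 first to add $y$ and then to delete $x$. In the run on $X'=X-x+y$, the query in slot $t$ misses $x$. Afterwards $y$ is one of at most $u_i(X)+2$ lone agents, so its share of this miss is at least $1/(u_i(X)+2)$.

The triple $(X',t,y)$ determines $x$, and therefore $(X,i,y)$. No share is counted twice, and so
$$\mathbb EF\ge\mathbb E\sum_{\text{captures } i}\frac{\varphi_i}{u_i+2}.$$

Every capture reduces the number of lone agents, so at most $\varepsilon k+1$ captures have $u_i<\varepsilon k$. In expectation, at most $\varepsilon k$ indices $i$ satisfy the event of Lemma 2. For large $k$, every remaining capture contributes at least $(1-2\varepsilon)m/k$. Since $C\le k$, this gives $\frac mk\mathbb EC\le\mathbb EF+5\varepsilon m$. ∎

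**Theorem 3.** *As $k,m\to\infty$, $M(n,k)\ge\frac12H(n,k)-o(m)$. In particular, in the sparse case $M(n,k)\ge\big(\frac{1-1/e}{2}-o(1)\big)n\ (\approx0.316n)$.*

*Proof.* Let $g_x$ be the number of holes before the first occupied site in row $x$. An agent $x$ that is not captured makes $g_x$ misses while lone. Hence
$$\sum_{x\in X}\min\{g_x,\ m/k\}\le F+\frac mk\,C .$$
For $\ell\le m$,
$$\Pr[g_x\ge\ell\mid x\in X]=\binom m\ell\Big/\binom{n-1}\ell\ \ge\ \Pr[G\ge\ell].$$
The left side therefore has expectation at least $\mathbb E\min\{kG,m\}\ge H$. By Lemma 3, the right side has expectation at most $2\,\mathbb EF+o(m)$. ∎

### 2.4 A Matching Bound in the Dense Case

The factor 2 arises because one miss may be counted both for the lone agent that makes it and for the site that receives it. When holes are scarce, a protocol cannot profit from this overlap.

**Theorem 4.** *If $k\ge0.71n$, then $\frac{m^2}{n}-O\big(\frac mn\big)\le M(n,k)\le\frac{m^2}{n}$.*

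*Proof.* The upper bound is in Theorem 1. Let $h(x)$ be the first entry of row $x$, and let $t_x$ be its time.

*Uncovering the sites.* An observer follows the run, starting with all sites covered. If $x$ is still covered at time $t_x$, the observer uncovers it, and we say that $x$ *wakes*. If a covered site is queried, the observer uncovers it, and we say that it is *probed*. This continues, past the end of the run if necessary, until all sites are uncovered.

An agent at a covered site has not taken part in any query. So the next site to be uncovered is determined by what has been seen, and the remaining holes are uniformly distributed over the covered sites. In particular, the states are revealed in uniformly random order.

Put $\theta=1-1/\sqrt2>0.29$ and $\rho=\theta/(1-\theta)=\sqrt2-1$. Let $e_N$ be the number of covered holes when $N$ sites are covered. Call the next uncovering *exceptional* if $e_N>\theta N$. By symmetry,
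$$\Pr[e_N>\theta N]\le\frac{\mathbb E[e_N\mathbf 1_{e_N>\theta N}]}{\theta N}=\frac{m}{\theta n}\Pr[e_N>\theta N\mid\text{the last site uncovered is a hole}].$$
Under this condition, $e_N-1$ is hypergeometric with $N-1$ draws and mean at most $0.29N$. By Hoeffding's inequality [4], it exceeds its mean by $\lambda$ with probability at most $e^{-2\lambda^2/N}$. The conditional probability is therefore exponentially small in $N$.

Let $\eta_x$ be the probability that the uncovering of $x$ is exceptional. Summing over $N$ gives $\eta:=\sum_x\eta_x=O(m/n)$.

*Counting misses.* For any two distinct sites $x,y$, put
$$\alpha=\Pr[x\in X,\ y\notin X]=\frac{km}{n(n-1)},\qquad\beta=\Pr[x,y\notin X]=\frac{m(m-1)}{n(n-1)} .$$
Note that $\beta\le\frac{29}{71}\alpha\le\rho\alpha$. Define the following probabilities.

| Probability | How $x$ is uncovered | $x$ is | $h(x)$ is |
|---|---|---|---|
| $P_x$ | probed | a hole | arbitrary |
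| $S_x$ | probed | a hole | occupied |
| $B_x$ | wakes, $h(x)$ already uncovered | a hole | a hole |
| $B'_x$ | wakes, $h(x)$ already uncovered | occupied | a hole |
| $D_x$ | wakes, $h(x)$ still covered | a hole | a hole |
| $D'_x$ | wakes, $h(x)$ still covered | occupied | a hole |

The $P_x$ count the misses at covered sites, and the $B'_x$ count distinct misses at uncovered sites. At a non-exceptional step the site is more likely occupied than empty, so $B'_x\ge B_x-\eta_x$. Setting $c_x=P_x+B_x-\beta$, we get
$$\mathbb EF\ge n\beta-\eta+\sum_xc_x .\tag{1}$$

Splitting the event that $x$ and $h(x)$ are both holes gives $\beta=(P_x-S_x)+B_x+D_x$, that is, $c_x=S_x-D_x$.

Suppose $x$ wakes while $h(x)$ is covered, and there are $e$ holes among $N$ covered sites. The conditional probabilities of the events of $D_x$ and $D'_x$ are proportional to $e(e-1)$ and $e(N-e)$. Their ratio is at most $\rho$ at a non-exceptional step. Hence $D_x\le\rho D'_x+\eta_x$, and
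$$c_x\ge S_x-\rho D'_x-\eta_x .\tag{2}$$

In the event of $D'_x$, the hole $h(x)$ is probed by $x$. A site is probed at most once, so for every $y$,
$$\sum_{x:\,h(x)=y}D'_x\le P_y .\tag{3}$$

Next let $y=h(x)$ with $t_x<t_y$. If $x$ is occupied and $y$ is a hole that is never probed, then $x$ must have been probed before $t_x$, while $y$ was covered. Just before that probe both sites were covered, so their states are exchangeable. This event therefore has probability at most $S_x$, and
$$\alpha\le P_y+S_x .\tag{4}$$

*Balancing.* Call $y$ *heavy* if $(1+\rho)P_y\ge\alpha$. Since $\rho(1+\rho)=1-\rho$, a heavy site has $\beta\le\rho\alpha\le(1-\rho)P_y$. Therefore
$$c_y\ge P_y-\beta\ge\rho P_y .\tag{5}$$

If $y=h(x)$ is not heavy, we claim that $c_x\ge-\eta_x$. When $t_x>t_y$, we have $D'_x=0$. When $t_x<t_y$, (4) and (3) give $S_x\ge\alpha-P_y\ge\rho P_y\ge\rho D'_x$. In both cases the claim follows from (2).

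Use (5) for the heavy sites. For every other site $x$, use (2) if $h(x)$ is heavy, and the claim if it is not. By (3),
$$\sum_xc_x\ge\rho\sum_{y\text{ heavy}}\Big(P_y-\sum_{x:\,h(x)=y}D'_x\Big)-\eta\ge-\eta .$$
Now (1) yields $\mathbb EF\ge m(m-1)/(n-1)-2\eta\ge m^2/n-O(m/n)$. ∎

For $k<0.71n$, Theorems 1 and 2 give $H=\Omega(m)$. Theorems 3 and 4 therefore imply:

**Corollary 1.** *Whenever $k,m\to\infty$, $H(n,k)\le(2+o(1))M(n,k)$.*

### 2.5 Algorithm "Rail"

Hub is optimal for two agents and essentially optimal in the dense case. In the sparse case it can be improved. We use many hubs, and let the misses of one hub's visitors help locate the next hub.

Rename the sites at random, and put $L=\lfloor n/k\rfloor$. Write $n=K+8N$ with $n/\sqrt k\le K<n/\sqrt k+8$. The sites $1,\dots,K+N$ form the *rail*. For $K<c\le K+N$, *column* $c$ consists of rail site $c$ and seven *side sites*.

The sites $1,\dots,K$ take turns, and the first agent among them queries the rest of these $K$ sites. Its class is the *manager*. Let $z$ always denote the largest rail site in the manager's class. For $c=K+1,\dots,K+N$ the following steps are performed.

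1. While $c-z>L$ and some rail site in $(z,c]$ is not known by the manager to be a hole, the manager queries the least such site. A hit updates $z$.
2. If still $c-z>L$, the manager queries the side sites of column $c$.
3. Every lone agent at a side site of column $c$ queries the rail sites $c,c-1,\dots,1$ until it scores a hit.

The manager then queries the rest of the rail in increasing order, skipping known holes. The protocol ends with a *cleanup*: the sites take turns, and a class with fewer than $k$ members queries every site.

### 2.6 Cost Analysis

**Theorem 5.** *If $k\to\infty$ and $k=o(n)$, then Rail has expected cost at most $\big(\frac{57}{64}-\frac{3}{4e}+o(1)\big)n\ (\approx0.6147n)$.*

*Proof.* There is no manager with probability at most $e^{-\sqrt k}$. Since $F\le km$, this case contributes $o(n)$. So do the start-up and the $k-1$ hits. If there is a manager, it collects every rail agent. Every side agent joins the manager or a rail agent, so the cleanup is not used.

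Since $k\to\infty$ and $k/n\to0$, the agents in any $O(L)$ prescribed sites converge to a Poisson process of rate one per $L$ sites. By symmetry, the estimates below are uniform over the columns, apart from the last $L=o(n)$ of them.

*Side sites.* Let $d$ be the distance from $c$ down to the nearest rail agent at or below $c$. Step 2 is executed exactly when $d>L$. Otherwise each side agent of column $c$ makes $d$ misses. The expected number of misses made at or from a given side site is therefore at most
$$e^{-1}+\int_0^1ue^{-u}du+o(1)=1-\frac1e+o(1).$$

*The manager's misses on the rail.* The manager can query a rail hole $y>K$ only when $z$ is the nearest rail agent below $y$ and all columns up to $z+L$ are finished.

Let $c\ge y$ be the first column containing an agent. Suppose that $c\le z+L$ and that rail site $c$ is a hole. Then a side agent of column $c$ has already missed $y$ and joined $z$, so the manager skips $y$.

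In the limit, $(y-z)/L$ and $(c-y)/L$ are independent exponentials of rates 1 and 8. Independently of them, rail site $c$ is a hole with probability $7/8$. So $y$ is skipped with probability at least
$$\frac78\Big(1-\frac{8e^{-1}-e^{-8}}7\Big)-o(1)\ge\frac78-\frac1e-o(1).$$

The expected cost divided by $n$ is thus at most $\frac78\big(1-\frac1e\big)+\frac18\big(\frac18+\frac1e\big)+o(1)$, as claimed. ∎

## 3 Synchronous Case with Private Coins

Without shared coins, the adversary can leave any agreed meeting place empty. A constant fraction of the queries can still be saved.

**Upper bound:** Algorithm TwoSides splits the sites into fixed sets $A$ and $B$, with $|A|=\lfloor k/2+0.45m\rfloor$. Let $a$ and $b$ be the unknown numbers of agents in them. An agent *seeks* in a set by drawing sites from it uniformly with replacement and querying them. It stops when a draw is occupied or the whole set is known to be empty. The steps below have fixed time windows, within which the sites take turns.

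1. Each agent becomes a candidate with probability $k^{-5/6}$. Each candidate seeks in the set of all sites $s=\lceil k^{2/3}\rceil$ times, obtaining a sample of $s$ independent uniform agents. A class containing a candidate is a *manager*. It chooses plan I if at most half of the sample of its least candidate lies in $A$, and plan II otherwise.
2. Under plan II, the manager queries all of $A$.
3. Each agent in $A$ seeks in $B$, unless it belongs to a manager with plan II.
4. Under plan I, the manager queries $B$ in uniformly random order, skipping the holes it has learned of along the way.
5. Each lone agent in $B$ seeks in $A$.
6. The cleanup of Section 2.5 is performed.

Step 1 is a form of the birthday-paradox election used in [5].

**Theorem 6.** *As $k\to\infty$, TwoSides has expected cost at most $k+0.9m+o(n)$ on every placement.*

*Proof.* A seek in the set of all sites draws $m/k$ holes on average. Step 1 therefore makes $O(mk^{-1/6})$ expected misses.

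There is a candidate except with probability at most $e^{-k^{1/6}}$. A sample has fewer than $s/2$ distinct agents with probability at most $2^s(s/k)^{s/2}$. Otherwise another sample avoids it with probability at most $e^{-s^2/(2k)}$. Hoeffding's inequality bounds the error of the estimate of $a/k$.

It follows that, except with probability $e^{-\Omega(k^{1/6})}$, there is exactly one manager, all other agents are lone, and the estimate is within $k^{-1/4}$ of $a/k$. The exception contributes $o(n)$, because $F\le km$. Condition on a successful outcome of step 1. Under either plan, all agents then merge before the cleanup.

*Plan II.* Here $a\ge k/2-o(k)$, so $A$ has at most $0.45m+o(n)$ holes and $b/a\le1+o(1)$. The expected number of misses in steps 2 and 5 is at most
$$(|A|-a)(1+b/a)\le0.9m+o(n).$$

*Plan I.* Here $b\ge k/2-o(k)$, so $B$ has at most $0.55m+o(n)$ holes and $r:=a/b\le1+o(1)$. Step 3 makes at most $(|B|-b)r$ expected misses.

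Fix a hole $y\in B$. The number $j$ of agents preceding $y$ in the manager's order is uniform on $\{0,\dots,b\}$. A seeker draws $y$ before any occupied site with probability $1/(b+1)$. Independently of this, it ends at one of those $j$ agents with probability $j/b$. If both happen, the manager knows that $y$ is a hole by the time it reaches $y$. The seekers are independent, so step 4 queries $y$ with probability at most
$$\frac1{b+1}\sum_{j=0}^b\Big(1-\frac j{b(b+1)}\Big)^a\le\frac1{b+1}+\int_0^1e^{-ru}du .$$

The function $r+\int_0^1e^{-ru}du$ is increasing and equals $2-1/e$ at $r=1$. The expected number of misses is thus at most $0.55(2-1/e)m+o(n)\le0.9m+o(n)$. ∎

For bounded $k$, let the sites take turns, and let the first agent query all other sites in random order. This costs $(k-1)n/k$ on average. Together with Theorem 6 it gives:

**Corollary 2.** *There is a $\delta>0$ such that private coins achieve expected cost at most $(1-\delta)n$ for all $2\le k\le n/2$.*

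**Lower bound:** Theorem 1 allows $o(m)$ misses when $m=o(n)$. With private coins this is impossible.

**Theorem 7.** *There are constants $c>0$ and $m_0$ such that $cm\le M_{\rm priv}(n,k)\le m$ whenever $m\ge m_0$.*

*Proof.* The protocol just described misses each hole at most once. For the lower bound, Theorem 2 lets us assume $m\le n/2$.

Let $h(x)$ be the first entry of the now random row of $x$. If the row is empty, choose $h(x)\ne x$ arbitrarily and give it time $\infty$. By averaging, there is a set $T$ of $\lfloor m/2\rfloor$ sites with
$$\sum_{x\notin T}\Pr[h(x)\in T]\ge\frac{|T|(n-|T|)}{n-1}\ge\frac m4 .$$

Call $x\notin T$ *marked* if $h(x)\in T$ and an extra independent coin of bias $1/4$ shows heads. Sites are marked independently, with probabilities $p_x\le1/4$ that sum to at least $m/16$.

For large $m$ we can greedily form at least $m/13$ disjoint groups of sites outside $T$, each with $P:=\sum_{x\in\text{group}} p_x\in[1/2,3/4]$. Keep the $\lfloor m/26\rfloor$ smallest groups, which cover at most $n/2$ sites. Independently in each of them, place one hole, at $x$ with probability $p_x/P$. Place the other holes at fixed sites outside these groups, including all of $T$.

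A miss *belongs* to a group if it is at that group's hole, or if it is a query to $T$ by a lone member of the group. Each miss belongs to at most one group.

Fix a group, and condition on all holes and coins outside it. For distinct members $x,y$, let $E_{xy}$ be the event that $x$ is the hole and $y$ is the only marked agent of the group. These events are disjoint, and
$$\Pr[E_{xy}]=\Pr[E_{yx}]=\frac{p_xp_y}{P}\prod_{v\ne x,y}(1-p_v)\ge\frac{p_xp_y}{4P}.$$

Couple $E_{xy}$ and $E_{yx}$ by drawing marked coins for both $x$ and $y$, and unmarked coins for the rest of the group. Let $Y$ be the set of $k-1$ agents common to the two placements. Suppose the run on $Y$ queries $x$ or $y$ before the earlier of their first query times. By Lemma 1, the first such query is a miss in one of the two coupled runs. Otherwise that time is almost surely finite, since the protocol terminates, and the earlier of the two agents misses in $T$ in the run where it is present.

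In either case, one of the two runs has a miss belonging to the group. The expected number of such misses is therefore at least
$$\sum_{\{x,y\}}\frac{p_xp_y}{4P}\ge\frac{P^2-P/4}{8P}\ge\frac1{32}.$$
Summing over the groups gives $\Omega(m)$ expected misses on our random placement, and hence on some fixed placement. ∎

## 4 Asynchronous Case for Two Agents

An asynchronous algorithm in the unidirectional model of [1] is a tournament on the sites, with an order on the out-arcs of each site. Let $r_j$ be the out-degree of $j$. The cost of an arc $i\to j$ is its position in the order at $i$ plus $r_j$, since $j$ may finish all its queries first.

With private coins the orders are random, but the tournament is fixed. Indeed, by independence one site of each pair must list the other with probability one.

Buhrman et al. obtained worst-case expected cost $3n/4+O(1)$ from a balanced tournament with random orders, and suggested that this is best possible.

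**Theorem 8.** *For $n\ge8$, every such algorithm has worst-case expected cost at least $3n/4-2$.*

*Proof.* Let $c$ be the cost. Put $w_i=r_i-n/4$ and $U=\{i:w_i>0\}$. Then
$$W:=\sum_{i\in U}w_i\ge\binom n2-\frac{n^2}4=\frac{n(n-2)}4>n .$$
In particular $|U|\ge2$. Let $d_i$ be the out-degree of $i$ inside $U$, and put $D=\sum_{i\in U}w_id_i>0$.

Give each arc $i\to j$ inside $U$ the weight $w_i$, and add up the weighted expected costs. The $d_i$ positions at $i$ sum to at least $d_i^2/2$, and every pair in $U$ carries exactly one arc. Hence
$$cD\ge\frac12\sum_{i\in U}w_id_i^2+\sum_{\{i,j\}\subseteq U}w_iw_j+\frac n4D\ \ge\ \frac{D^2}{2W}+\frac{W(W-n)}2+\frac n4D,$$
using Cauchy–Schwarz and $w_i\le n$. Divide by $D$ and apply the inequality of arithmetic and geometric means:
$$c\ge\frac n4+\sqrt{W-n}\ge\frac n4+\sqrt{\frac{n^2}4-\frac{3n}2}\ge\frac{3n}4-2 .\qquad ∎$$

## 5 Conclusion

The order of the optimal number of misses is now known for every number of agents with shared coins. It is also known with private coins, except when there are only boundedly many holes.

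We have not determined the leading constant in the sparse case. With shared coins it lies between $0.316$ and $0.615$, and Theorem 5 rules out the natural candidate $1-1/e$. We also do not know the least density at which Hub is asymptotically optimal. For two agents with private coins, the synchronous constant remains open, and Theorem 8 does not cover asynchronous algorithms in which two sites may query each other.

## A Related Work

**Two Agents.** The model, the description of protocols by rows, and the use of silence are from [1]. That paper gives a synchronous private-coin algorithm of cost about $n/2$. Lotker and Patt-Shamir [2] proved the lower bound $(n+1)/3$ and matched it with shared coins. This was also the best lower bound we know of for the problem of Section 4.

**Many Agents.** The deterministic algorithm of [1] costs $nk(k-1)/(k(k-1)+1)$, so its relative saving vanishes as $k$ grows. Hoepman [3] showed that $(k-1)(n+1)/(k+1)$ is the optimal shared-coin cost for a restricted class of "linear" algorithms. He also showed that more adaptive algorithms can do better, even with private coins. His general upper bound, quoted in the Introduction, is what results from trying one meeting site before reverting to a linear search. Hub extends that idea to a list of about $n/k$ sites, which is what produces a constant-factor saving in the sparse case.

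**Leader Election.** Kutten et al. [5] elect a leader with few messages by letting random candidates meet through random referees. TwoSides borrows this device. In their setting every site responds and can relay information, whereas a hole does neither.
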